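# The largest diphoton rate in $U(1)$ hidden symmetry models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neutral scalar coupled to vector-like fermions appears at the LHC as a diphoton resonance. We ask how large its rate can be if no gauge or Yukawa coupling has a one-loop Landau pole below a scale $\Lambda$. We prove an upper bound for arbitrary vector-like representations, complex Yukawa matrices and any number of scalars. Its coefficient is optimal to within a factor $9/8$. For one singlet and $N$ copies of a multiplet we find the exact maximum over all hidden abelian gauge sectors. For unit-charge leptons and $\Lambda$ near the Planck scale, this maximum width is more than four times that of the same leptons without a hidden sector. We also give a hidden $U(1)$ spectrum with 1.5 TeV quarks that yields 2–6 fb at 750 GeV for $\Lambda\simeq10^{18}$ GeV.

## Introduction

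The diphoton excess at 750 GeV in the 2015 LHC data did not survive. With 139 fb$^{-1}$, ATLAS limits the fiducial rate of a narrow scalar to 1.1 fb at 400 GeV and 0.03 fb at 2.8 TeV [1]. Interpreting such limits, or a future excess, requires knowing which rates a weakly coupled theory can produce. Das and Rai [2] obtained 1–10 fb from a singlet scalar and vector-like fermions charged under a hidden $U(1)$, imposing perturbativity at one scale only.

Running couplings make this requirement much stronger [3]. The closest results to ours are those of Refs. [4–6], which maximize the signal numerically for $N$ identical multiplets with a universal coupling to one singlet. Ref. [5] also bounds the rate for arbitrary representations, but in terms of the ratios of mass to Yukawa coupling, which it leaves free. Extra gauge interactions are known to delay Yukawa poles [4,7], and several singlets were considered in Ref. [8].

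Here we bound the rate in terms of the physical masses, without assuming a single representation, universal couplings or a single scalar. The last assumption matters, since additional scalars can slow the running and raise the signal above the maxima of Refs. [4–6]. We show that this gain is limited. We then optimize exactly over hidden $U(1)$ sectors and apply the results to the model of Ref. [2].

## Model

The model of Ref. [2] extends the standard model (SM) by a gauge group $U(1)_X$, a scalar $S_1$ that breaks it, and a real singlet $S_2$. The singlet couples to vector-like fermions $xt$, $xb$ and $x\tau$, which have the SM charges of $t_R$, $b_R$ and $\tau_R$. We embed this in a larger class, with any hidden gauge group, any vector-like fermions and any real scalar fields $\phi_a$, neutral or not:

$$\mathcal L_Y=-\phi_a\,\bar\psi_L f^a\psi_R+\text{h.c.}\tag{1}$$

The complex matrices $f^a$ are restricted only by gauge invariance. The resonance is a neutral unit combination $s=n^a\phi_a$ with mass $m_s$. We call the scalar sector *minimal* if one real singlet carries all non-negligible Yukawa couplings of the new fermions, as in Refs. [2,4–6].

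We divide the gauge multiplets into blocks $B$ that no mass or Yukawa term connects. Let $D_B$ be the number of Dirac components in $B$, counting colour and isospin. A block may contain SM fermions, in which case its matrices are padded with zeros to make them square.

Couplings are specified at a scale $\mu_0$ of the order of the new masses, and threshold corrections are neglected. We write

$$t=\frac{\ln(\mu/\mu_0)}{16\pi^2},\qquad T=\frac{\ln(\Lambda/\mu_0)}{16\pi^2}.$$

The one-loop equations [9] are

$$\dot f^a=\mathcal Df^a+2K^{ab}f^b,\qquad K^{ab}={\rm Re\,tr}\,f^{a\dagger}f^b,\tag{2}$$

$$\mathcal DZ=\tfrac12\left(f^bf^{b\dagger}Z+Zf^{b\dagger}f^b\right)+2f^bZ^\dagger f^b-3(C_LZ+ZC_R).\tag{3}$$

On each multiplet, $C_{L,R}=\sum_kg_k^2C_k+q^{\sf T}\mathcal Gq$. The $C_k$ are the non-abelian Casimirs and $q$ is the vector of abelian charges, including hypercharge. The matrix $\mathcal G$ of squared abelian couplings includes kinetic mixing.

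A model is *valid up to* $\Lambda$ if its gauge and Yukawa couplings are finite for $0\le t<T$. Stricter criteria, including conditions on quartic couplings, can only lower the allowed rate. With $C_B(t)$ the largest eigenvalue of $C_{L,R}$ in $B$, the gauge sector enters our bounds only through

$$E_B(t)=\exp\Big(-12\int_0^tC_B\,dt'\Big),\qquad I_B=\int_0^TE_B\,dt .\tag{4}$$

## Analysis

We consider the signal generated by loops of vector-like fermions with masses $M_i>m_s/2$. At leading order [5],

$$\Gamma_{\gamma\gamma}=\frac{m_s^3}{256\pi^3}\bigg[\Big(\sum_i\alpha Q_i^2F_S\frac{{\rm Re}f_{ii}}{M_i}\Big)^2+\Big(\sum_i\alpha Q_i^2F_P\frac{{\rm Im}f_{ii}}{M_i}\Big)^2\bigg],\tag{5}$$

where $f=n^af^a(0)$ is written in the mass basis. The loop functions, with $\tau=m_s^2/4M_i^2$, are

$$F_S=\frac{2[\tau+(\tau-1)\arcsin^2\!\sqrt\tau]}{\tau^2}\le F_P=\frac{2\arcsin^2\!\sqrt\tau}{\tau}.$$

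The width $\Gamma_{gg}$ follows from the replacement $\alpha Q_i^2\to\alpha_sC_{3,i}/\sqrt8$. The gluon-fusion rate is

$$\sigma=\sigma_0\frac{\Gamma_{gg}\Gamma_{\gamma\gamma}}{m_s\Gamma_{\rm tot}},\qquad \Gamma_{\rm tot}\ge\Gamma_{gg}+r\Gamma_{\gamma\gamma},\tag{6}$$

where $\sigma_0$ is fixed by the gluon luminosity. One may always take $r=1$. For weak-singlet fermions and $m_s\gg m_Z$, the $Z\gamma$ and $ZZ$ modes give $r=1/\cos^4\theta_W$, with equality if no other decay is open.

For each block define

$$a_B=\sqrt{\frac{\sigma_0}{256\pi^3}}\;\max_{i\in B}\frac{\alpha Q_i^2Fm_s}{M_i},\tag{7}$$

and define $c_B$ by the replacement $\alpha Q_i^2\to\alpha_sC_{3,i}/\sqrt{8r}$. The maximum runs over the vector-like states. We take $F=F_S$ for a CP-even resonance and $F=F_P$ otherwise. In the minimal case $Q_i^2$ denotes the average over a weak multiplet.

**The bound.** Let $\nu_B$ be the sum of the singular values of $f$ in block $B$. Consider the inequalities

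$$\sum_B\frac{\nu_B^2}{\kappa_B}\le1,\tag{8}$$

$$\sigma\le\min_{0\le\theta\le\pi/2}\sum_B\kappa_B\left(a_B\cos^3\theta+c_B\sin^3\theta\right)^2.\tag{9}$$

Our main result, proved in the Appendix, has three parts.

1. Every model valid up to $\Lambda$, with any scalar sector, obeys (8) and (9) with
$$\kappa_B=\frac{9D_B}{16I_B}.\tag{10}$$

2. If the scalar sector is minimal, they hold with
$$\kappa_B=\frac{D_B}{4I_B}.\tag{11}$$
Each block then also obeys $\nu_B^2\le\kappa_B^0$, where
$$\kappa_B^0=\frac{D_B^2}{(4D_B+6)I_B}.\tag{12}$$

3. Suppose the gauge couplings are finite below $\Lambda$ and each block consists of vector-like fermions with a common Casimir. Then every set of $\nu_B$ obeying (8) with $\kappa_B=\kappa_B^0$ occurs in a minimal model valid up to $\Lambda$. If each block consists of degenerate weak singlets with equal SM charges, and no other decay is open, the right side of (9) with $\kappa_B^0$ is attained.

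For these spectra, the largest rate with a minimal scalar sector is therefore known exactly for one species. For several species it is known within a factor $1+3/(2\min_B D_B)$. For a universal coupling, (12) is the familiar quasi-fixed point [10]. Pole-free domains for several Yukawa couplings were studied in Ref. [11].

**Additional scalars.** Eq. (11) is false for a general scalar sector. Take $N\ge2$ identical weak-singlet leptons, and add $N^2-1$ gauge singlets forming a flavour adjoint with parity opposite to that of $s$. An exact solution of (2) then reaches

$$\nu^2=\frac{N^2}{(2N+4)I}.\tag{13}$$

The width exceeds the one-singlet maximum by a factor $(2N+3)/(N+2)$, with no new charged particle or gauge field. The limit $N\to\infty$ shows that the coefficient $9/16$ in (10) cannot be lowered below $1/2$.

**Hidden $U(1)$ factors.** A large hidden coupling reduces $I_B$, but it has its own Landau pole. Consider a block of $N$ vector-like copies of a $d$-dimensional multiplet. For any number of $U(1)$ factors, any charges and any kinetic mixing,

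$$I_B\ge I_*=\int_0^TE_{\rm NA}(t)\,(1-t/T)^{9/(2d)}\,dt,\tag{14}$$

where $E_{\rm NA}$ is the non-abelian part of (4). If these are the only new fermions, $N$ hidden $U(1)$ factors give equality whenever hypercharge itself has no pole below $\Lambda$.

In particular, take $N$ weak-singlet leptons of charge $Q$ and mass at least $M$, with a minimal scalar sector. Then $I_*=2T/11$. Since $F/M$ decreases with $M$, the exact maximum over Yukawa matrices and abelian hidden sectors is

$$\Gamma_{\gamma\gamma}^{\max}=\frac{11\,\alpha^2Q^4F^2}{64\pi}\,\frac{N^2}{2N+3}\,\frac{m_s^3}{M^2\ln(\Lambda/\mu_0)}.\tag{15}$$

For numerical values we take $\mu_0=1.5$ TeV, $g_Y^2=0.132$, $g_3^2=1.07$ and $T=0.22$, so that $\Lambda\simeq1.8\times10^{18}$ GeV. The table gives $\nu$ for $Q=-1$, with $\Gamma_{\gamma\gamma}\propto\nu^2$.

| | $N=1$ | $N=3$ | $N=7$ |
|---|---|---|---|
| Numerical maximum of Ref. [6] | 0.73 | – | 2.9 |
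| Eq. (12), no hidden sector | 0.75 | 1.68 | 2.9 |
| Eq. (13), extra singlets only | – | 2.26 | 4.0 |
| Eq. (15), hidden $U(1)$ factors | 1.58 | 3.54 | 6.0 |

The first two rows agree to within a few percent. The last row increases the width by a factor of 4.2–4.5. Little of this gain comes from strong coupling near the pole. For $N=3$ the factor is still 3.9 if all squared gauge and Yukawa couplings must stay below $4\pi$ up to $\Lambda$.

**The model of Ref. [2].** We set $m_s=750$ GeV and take $\sigma_0=4.8\times10^6$ fb at 13 TeV [5]. For a CP-even resonance and a minimal scalar sector, the following hold for every choice of hidden charges and couplings.

- An $xt$ with Yukawa coupling $\sqrt{4\pi}$, used in Ref. [2] to reach 10 fb with one quark, forces a Landau pole below $7\mu_0$.
- An $xt$ at 1.5 TeV, near the present limit for standard decays [12], gives $\sigma<0.04$ fb for $T=0.22$. Even for $\Lambda=15$ TeV it gives $\sigma<0.27$ fb.
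- Adding one $x\tau$ at 400 GeV gives $\sigma<1.0$ fb for $T=0.22$.

The 1–10 fb range is nevertheless attainable at $T=0.22$ with the gauge group and scalars of Ref. [2], by increasing the multiplicity as in Refs. [5,6]. Take four $x\tau$ at 400 GeV with $U(1)_X$ charges $(1,1,-1,-1)$, and ten $U(1)_X$-neutral $xb$ at 1.5 TeV. The couplings

$$g_X^2=0.40,\qquad f_{x\tau}=0.60,\qquad f_{xb}=0.185\tag{16}$$

give 1.9 fb for a scalar and 5.8 fb for a pseudoscalar, without $K$-factors. This point illustrates what the theory allows. To satisfy Ref. [1] its Yukawa couplings must be reduced, and we have not recast direct fermion searches for it.

## Summary

Eqs. (9) and (10) bound the fermion-induced diphoton rate for any Yukawa sector of the form (1). Additional scalars can nearly double the largest width available with one singlet, and at large multiplicity they cannot increase it by more than a factor $9/4$. For one singlet and one species, (12) and (14) give the exact optimum over abelian hidden sectors. Non-abelian hidden groups can give larger rates [4], and they are covered by (9) through $I_B$.

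The results use one-loop running and leading-order widths. They do not include loops of charged scalars or SM particles in the decay amplitudes. We have not determined the best coefficient in (10) within the interval $[1/2,\,9/16]$.

## Appendix

Throughout, $\|Z\|^2={\rm tr}\,Z^\dagger Z$, and $\|Z\|_1$ is the sum of the singular values. For a $D\times D$ matrix, $\sum_i|Z_{ii}|\le\|Z\|_1\le\sqrt D\,\|Z\|$.

**A sum rule.** Let $n(t)$ solve $\dot n=-2Kn$, starting from the direction of $s$, and set $Z=n^af^a$. Since $\mathcal D$ is real-linear, (2) gives

$$\dot Z=\mathcal DZ,\qquad \frac{d|n|^2}{dt}=-4\|Z\|^2 .$$

As $|n(0)|=1$ and $|n|^2\ge0$,

$$4\sum_B\int_0^T\|Z_B\|^2\,dt\le1.\tag{17}$$

This expresses positivity of the scalar wave-function factor, whose vanishing is the compositeness condition of Ref. [13]. It remains to bound each integral from below in terms of $\nu_B=\|Z_B(0)\|_1$.

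**Proof of (8) for arbitrary scalars.** Fix a block and drop its label. Divide $f^a$ and $Z$ by $\sqrt E$, and use the variable $\xi=\int_0^tE\,dt'\in[0,I)$, with derivatives denoted by primes. The integral in (17) becomes $\int_0^I\|Z\|^2d\xi$.

Eqs. (2) and (3) keep their form, with two changes:

- The gauge term becomes $P_LZ+ZP_R$, where $P_{L,R}=3(C_B-C_{L,R})/E\ge0$.
- The matrix $K$ becomes $k^{ab}={\rm Re\,tr}_B\,f^{a\dagger}f^b$ plus a positive semidefinite contribution from the other blocks.

Let $G_L=f^af^{a\dagger}$ and $G_R=f^{a\dagger}f^a$. At a given $\xi$, choose left and right bases in which $Z={\rm diag}(z_i)$ with $z_i\ge0$, and set $w_i=\frac12(G_L+G_R)_{ii}$. Denote the mean and standard deviation of the $z_i$ by $z$ and $v$, and those of the $w_i$ by $w$ and $u$. Thus

$$z=\|Z\|_1/D,\qquad w={\rm tr}\,G_L/D,\qquad \|Z\|^2=D(z^2+v^2).$$

We first bound how fast $z$ can fall. The function $\|Z\|_1$ is the maximum of ${\rm Re\,tr}\,U^\dagger Z$ over unitary $U$. It is therefore locally Lipschitz, and almost everywhere its derivative equals ${\rm Re\,tr}\,Z'$ in the chosen bases. Hence

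$$Dz'\ge\sum_jz_j\Big(w_j+2\,{\rm Re}\sum_{i,b}f^b_{ij}f^b_{ji}\Big)\ge-\sum_jw_jz_j,$$

where we used $2|f^b_{ij}f^b_{ji}|\le|f^b_{ij}|^2+|f^b_{ji}|^2$. The Cauchy–Schwarz inequality gives

$$z'\ge-wz-uv.\tag{18}$$

We next bound the growth of $w$. From (2),

$$Dw'\ge{\rm tr}\,G_L^2+{\rm tr}\,G_R^2+4\,{\rm Re\,tr}(f^{a\dagger}f^bf^{a\dagger}f^b)+4\,{\rm tr}\,k^2 .$$

The last two terms have a non-negative sum, by the argument used to exclude asymptotic freedom in pure Yukawa theories [14]. Explicitly, with $W_{ijlm}=f^a_{ij}f^a_{lm}$,

$$\big|{\rm tr}(f^{a\dagger}f^bf^{a\dagger}f^b)\big|=\Big|\sum W_{ijlm}W^*_{imlj}\Big|\le\sum|W_{ijlm}|^2=\sum_{a,b}{\rm Re}\big[({\rm tr}\,f^{a\dagger}f^b)^2\big]\le{\rm tr}\,k^2 .$$

Since ${\rm tr}\,G_L^2+{\rm tr}\,G_R^2\ge2\sum_iw_i^2$, we obtain

$$w'\ge2(w^2+u^2).\tag{19}$$

So the couplings that reduce $z$ also drive $w$ towards a pole.

Put $\ell=I-\xi$ and $x=2w\ell$. Because $w'\ge2w^2$ and $w$ is finite on $[0,I)$, we have $0\le x\le1$. Eq. (19) also gives

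$$x'\ge\frac{x^2-x}{\ell}+4\ell u^2.$$

Now define

$$V=\frac{z^2\ell}{\eta},\qquad \eta=\frac{9-x}{4}.$$

Its derivative is $V'=2zz'\ell/\eta-z^2/\eta+z^2\ell x'/(4\eta^2)$. Inserting the bounds on $z'$ and $x'$,

$$V'+z^2+v^2\ge\Big(v-\frac{zu\ell}{\eta}\Big)^2+\frac{z^2}{\eta^2}\Big[\eta^2-(1+x)\eta-\frac{x(1-x)}4\Big].\tag{20}$$

The square bracket equals $(1-x)(5\eta-x)/4$, which is non-negative.

By (17), $z^2$ is integrable. Hence $z^2\ell$, and with it $V$, tends to zero along some sequence $\xi\to I$. Integrating (20) and using $\eta\le9/4$,

$$\int_0^I\|Z\|^2d\xi\ge D\,V(0)\ge\frac{4I\nu^2}{9D}.$$

Substitution in (17) proves (8) with the coefficients (10).

**The minimal scalar sector.** Return to the unscaled variables, and let $f_B(t)$ be the Yukawa matrix of the singlet. Now $Z_B$ is a real multiple of $f_B$, so the Yukawa part of $\mathcal DZ_B$ is $3f_Bf_B^\dagger Z_B$. This term cannot decrease $\|Z_B\|$. Therefore

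$$\|Z_B(t)\|^2\ge E_B\|Z_B(0)\|^2\ge E_B\,\nu_B^2/D_B,$$

and (17) gives (11).

For a single block, $X=\|f_B\|^2/E_B$ obeys $\dot X\ge(4+6/D_B)E_BX^2$. This follows from $K\ge\|f_B\|^2$ and ${\rm tr}(f_B^\dagger f_B)^2\ge\|f_B\|^4/D_B$. Finiteness requires $X(0)\le D_B/[(4D_B+6)I_B]$, so $\nu_B^2\le D_BX(0)\le\kappa_B^0$.

For the converse, take each $f_B$ proportional to the identity, with modulus $y_B$ and $y_B(0)=\nu_B/D_B$. For the nonzero couplings set $\rho_B=y_B^2/[y_B^2(0)E_B]$ and $\rho=\max_B\rho_B$. Then

$$\dot\rho_B=\rho_B\Big(6y_B^2+4\sum_{B'}D_{B'}y_{B'}^2\Big)\le\rho^2\sum_{B'}(4D_{B'}+6)\,y_{B'}^2(0)E_{B'} .$$

It follows that

$$\frac1{\rho(t)}\ge1-\sum_B\frac{\nu_B^2}{\kappa_B^0I_B}\int_0^tE_B\,dt'>0\qquad(t<T),$$

so the model is valid up to $\Lambda$.

**From couplings to the rate.** Put $A_\gamma=\sum a_B\nu_B$ and $A_g=\sum c_B\nu_B$. Eqs. (5)–(7) and the triangle inequality give

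$$\sqrt\sigma\le R=(A_\gamma^{-2}+A_g^{-2})^{-1/2}.\tag{21}$$

Equality holds for the spectra of part 3 when the couplings are all positive (scalar) or all positive multiples of $i$ (pseudoscalar).

Hölder's inequality gives

$$1=\cos^2\theta+\sin^2\theta\le(A_\gamma\cos^3\theta+A_g\sin^3\theta)^{2/3}R^{-2/3}.$$

Thus $R\le\sum_B\nu_Be_B$, where $e_B=a_B\cos^3\theta+c_B\sin^3\theta$. Cauchy–Schwarz and (8) now prove (9).

At the maximum of $R$ on the region (8), choose $\cos\theta=R/A_\gamma$ and $\sin\theta=R/A_g$. Then $\partial R/\partial\nu_B=e_B$ and $R=\sum\nu_Be_B$. The Lagrange condition gives $\nu_B\propto\kappa_Be_B$, so $R^2=\sum\kappa_Be_B^2$. This completes the proof of part 3.

**Proof of (14).** The abelian kinetic matrix runs as $\mathcal G^{-1}(t)=\mathcal G^{-1}(0)-2bt$. Every field adds a positive semidefinite term to $b$, and a Dirac multiplet adds $\frac43d\,qq^{\sf T}$. Validity implies $\mathcal G^{-1}(T)\ge0$, so

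$$\mathcal G^{-1}(t)\ge2(T-t)\,b\ge\tfrac83d\,(T-t)\,qq^{\sf T}.$$

Contracting both sides with the vector $\mathcal Gq$ gives

$$q^{\sf T}\mathcal Gq\le\frac{3}{8d(T-t)}.\tag{22}$$

Inserting this in (4) proves (14).

For equality, use the group $U(1)_0\times U(1)_1\times\dots\times U(1)_N$. The SM fields carry their hypercharges under $U(1)_0$. The only abelian charge of the $i$th multiplet is a unit charge under $U(1)_i$. This assignment is anomaly free and generates no one-loop kinetic mixing. The choice $g_i^{-2}=\frac83d(T-t)$ solves the gauge equations and saturates (22).

Stückelberg masses for the combinations $A_i-YA_0$ leave one massless field, under which the new fermions have hypercharge $Y$. Its coupling satisfies $g_Y^{-2}=g_0^{-2}+Y^2\sum_ig_i^{-2}$, and hence

$$g_0^{-2}(T)=g_Y^{-2}(0)-2b_YT,\qquad b_Y=\tfrac{41}6+\tfrac43NdY^2 .$$

This is non-negative exactly when hypercharge has no pole below $\Lambda$. The new vectors are taken heavier than $s$. In this extremal model the new fermions need further interactions in order to decay.

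**Proof of (13).** Let $s$ couple through $y\mathbf 1$ and the extra singlets through $ih\Sigma^b$. The $\Sigma^b$ are traceless Hermitian matrices with ${\rm tr}\,\Sigma^a\Sigma^b=\delta^{ab}$. They obey $\Sigma^b\Sigma^b=N-1/N$ and $\Sigma^b\Sigma^a\Sigma^b=-\Sigma^a/N$. Eq. (2) becomes

$$\dot y=y\left[(2N+3)y^2-(N-1/N)h^2-6C_B\right],$$

$$\dot h=h\left[(N+2-3/N)h^2-y^2-6C_B\right].$$

On the line $h^2=Ny^2/(N-1)$, both brackets equal $(N+2)y^2-6C_B$, so the line is invariant. The solution with its pole at $T$ has $y^2(0)=1/[(2N+4)I]$, which is (13). For $N=2$ this is the Yukawa structure of the linear sigma model. Multiplying all couplings by $i$ makes $s$ a pseudoscalar.

**Numerical values.** Without kinetic mixing, a gauge factor with $\dot g=bg^3$ and Casimir $C$ contributes $(1-2bg^2(0)t)^{6C/b}$ to $E$. For the table, hypercharge alone gives $I=0.180,\ 0.177,\ 0.167$, while $I_*=0.040$.

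The factor 3.9 follows from placing the poles at $T+3/(32\pi)$. At $t=T$ the $N=3$ solution then has $g_i^2=4\pi$ and $y^2=10.2$.

We use $\alpha=1/137$, $\alpha_s(m_s)=0.09$ and $r=1.7$. For 400 GeV leptons and 1.5 TeV quarks, (7) gives the following values in fb$^{1/2}$.

| | $a_{x\tau}$ | $a_{xt}$ | $a_{xb}$ | $c_{xt}=c_{xb}$ |
|---|---|---|---|---|
| Scalar | 0.610 | 0.054 | 0.0135 | 0.541 |
| Pseudoscalar | 1.131 | 0.081 | 0.0204 | 0.817 |

For one $xt$, the function $E_{\rm NA}=(1+\frac{38}3g_3^2t)^{-24/19}$ is convex. Jensen's inequality gives $I_*\ge\frac{2T}5E_{\rm NA}(2T/7)$. The three limits on the model of Ref. [2] follow:

- At $T=0.012$ and $g_3^2\le1.3$, this lower bound exceeds $1/(72\pi)$. Eq. (12) then excludes $y^2=4\pi$, so $\Lambda<7\mu_0$.
- For $T=0.22$ we have $I_*\ge0.0404$, and for $\Lambda=15$ TeV we have $I_*\ge0.00544$. Eqs. (12) and (21) give 0.036 fb and 0.265 fb.
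- With one $x\tau$ added, (11) gives $\kappa_{x\tau}\le6.25$ and $\kappa_{xt}\le18.6$. Eq. (9) at $\cos^2\theta=0.62$ gives 0.99 fb.

**The benchmark point.** For (16) we give $S_1$ unit charge and take it and the $Z'$ heavier than $s$. Scalar mixing, and the small fermion mixings that allow decays, are neglected. The charges $\pm1$ prevent kinetic mixing at one loop.

The gauge coefficients are $b_Y=299/18$, $b_3=-1/3$ and $b_X=17/3$. Hypercharge is finite because $2b_Yg_Y^2T=0.965<1$. The value $g_X^2=3/(34T)\simeq0.40$ puts the hidden pole at $T$. Then

$$E_{x\tau}=(1-4.385\,t)^{0.361}(1-t/T)^{18/17},\qquad E_{xb}\le(1+0.713\,t)^{-24}.$$

Jensen's inequality, applied to the concave first factor of $E_{x\tau}$, gives $I_{x\tau}\le0.0933$. Direct integration gives $I_{xb}\le0.059$. Therefore

$$22f_{x\tau}^2I_{x\tau}+126f_{xb}^2I_{xb}\le0.994,$$

and the model is valid up to $\Lambda$ by part 3. With $\nu_{x\tau}=2.4$ and $\nu_{xb}=5.55$, we find $(A_\gamma,A_g)=(1.54,\,3.00)$ for a scalar and $(2.83,\,4.54)$ for a pseudoscalar. Eq. (21) gives the quoted rates.

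The new self-couplings at this point can be kept positive and finite. The singlet quartic obeys $\dot\lambda=72\lambda^2+8K\lambda-2\,{\rm tr}(f^\dagger f)^2$ [4]. When run downward from a positive value, it cannot reach zero, where $\dot\lambda<0$. It also cannot diverge, since $\dot\lambda\ge-2\,{\rm tr}(f^\dagger f)^2$. This was observed in Ref. [5], and it applies equally to the models attaining (15).

The $S_1$ quartic obeys $\dot\lambda_1=20\lambda_1^2-12g_X^2\lambda_1+6g_X^4$, which for $b_X=17/3$ has the positive solution $\lambda_1\simeq0.38\,g_X^2$. We have not examined the SM Higgs quartic or the potential of the extra singlets in (13).
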